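\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\def\GL{\operatorname{GL}}

\title[Commutators of relative elementary groups]
{Commutators of relative elementary groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be two-sided ideals of an associative unital ring $R$,
and let $n\ge 3$. Vavilov and Zhang proved that the elements
$z_{ij}(ab,c)$ and $z_{ij}(ba,c)$, together with the commutators
$[t_{rs}(a),t_{sr}(b)]$ in a single position $(r,s)$, generate the group
$[E(n,R,A),E(n,R,B)]$; here $a\in A$, $b\in B$, $c\in R$. We give a short
proof of this theorem starting from the definitions. It uses a generating
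set of $E(n,R,A)$ in which the elementary conjugates are needed only in
the positions $(1,2),(2,3),\dots,(n,1)$. As no two of these positions are
opposite, the commutator expansions of the earlier proofs become
unnecessary. The Stein--Tits--Vaserstein theorem, which those proofs take
as an input, is obtained on the way in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple and self-contained proof of
the theorem of Nikolai Vavilov and Zuhong Zhang \cite{VZ} on generators
of the mixed commutator of two relative elementary groups.

Throughout, $R$ is an associative ring with $1$, ideals are two-sided,
and $n\ge 3$. We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The
elementary transvections in $\GL(n,R)$ are the matrices
$t_{ij}(c)=e+ce_{ij}$, with $i\neq j$ and $c\in R$, where $e$ is the
identity matrix and the $e_{ij}$ are the matrix units. For an ideal $A$,
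the transvections $t_{ij}(a)$, $a\in A$, generate the group $E(n,A)$,
and $E(n,R,A)$ stands for its normal closure in $E(n,R)$. We set
$$ z_{ij}(a,c)={}^{t_{ji}(c)}t_{ij}(a),\qquad
   y_{ij}(a,b)=[t_{ij}(a),t_{ji}(b)]. $$

The prototype of all results discussed here goes back to Michael Stein,
Jacques Tits and Leonid Vaserstein, see \cite{Vaserstein}.

\begin{oldtheorem}\label{thm:A}
Let $A$ be an ideal of an associative ring $R$ with $1$, and let
$n\ge 3$. Then the elements $z_{ij}(a,c)$, with $i\neq j$, $a\in A$,
$c\in R$, generate the group $E(n,R,A)$.
\end{oldtheorem}

For two ideals, Roozbeh Hazrat and Zhang \cite[Lemma~12]{HZ} found three
types of elements that generate $[E(n,R,A),E(n,R,B)]$ as a normal
subgroup of $E(n,R)$. Over quasi-finite rings the same elements were
shown to generate it as a group in \cite[Theorem~3A]{HVZ}. Over
commutative rings the third type, $[t_{ij}(a),z_{ij}(b,c)]$, turned out
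to be superfluous \cite{V18,VZ-II}. The general result is
\cite[Theorem~1]{VZ}.

\begin{oldtheorem}\label{thm:B}
Let $A,B$ be ideals of an associative ring $R$ with $1$, and let
$n\ge 3$. Then the elements
\begin{itemize}
\item $z_{ij}(ab,c)$ and $z_{ij}(ba,c)$,
\item $y_{ij}(a,b)$,
\end{itemize}
with $i\neq j$, $a\in A$, $b\in B$, $c\in R$, generate the group
$[E(n,R,A),E(n,R,B)]$. This remains true when the $y_{ij}(a,b)$ are
taken in just one, arbitrarily chosen, position $(i,j)$.
\end{oldtheorem}

The proof in \cite{VZ} quotes Theorem~\ref{thm:A} and the Hazrat--Zhang
lemma, and then makes three calculations modulo $E(n,R,AB+BA)$. The first
shows that $y_{ij}(a,b)$ is central, the second removes the generators of
the third type, and the last moves $y_{ij}(a,b)$ from one position to
another. This proof is given again in \cite[\S~5]{VZ-mult}, and the same
plan is followed for Chevalley groups in \cite{VZ-II,VZ-Chev}. The
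refinements in \cite{VZ-cur} are deduced from Theorem~\ref{thm:B}.

Of these five ingredients we keep the centrality, and we prove
Theorem~\ref{thm:A} in a few lines. The other three are not needed. The
argument yields Theorem~\ref{thm:B} together with the following slightly
more economical form of it. From now on, indices are read modulo $n$.

\begin{The}\label{thm:1}
Let $A,B$ be ideals of an associative ring $R$ with $1$, let $n\ge 3$,
and fix any two indices $r\neq s$. Then the elements
\begin{itemize}
\item $t_{ij}(ab)$ and $t_{ij}(ba)$,
\item $z_{i,i+1}(ab,c)$ and $z_{i,i+1}(ba,c)$,
\item $y_{rs}(a,b)$,
\end{itemize}
with $i\neq j$, $a\in A$, $b\in B$, $c\in R$, generate the group
$[E(n,R,A),E(n,R,B)]$.
\end{The}

Here is the idea. The commutator of $z_{ij}(a,c)$ with a transvection
$t_{kl}(b)$ is troublesome only when $(k,l)=(i,j)$. Instead of computing
it, we arrange never to meet it. The group $E(n,R)$ is generated by the
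transvections in the positions $(k+1,k)$, and we use the conjugates
$z_{ij}(a,c)$ only in the positions $(i,i+1)$. For $n\ge 3$ these two
sets of positions are disjoint. Furthermore, the centraliser of a normal
subgroup is normal, so that $E(n,R,B)$ can be replaced by its
transvections in a single position. This is why only one position of
$y_{rs}(a,b)$ ever appears.

That Theorem~\ref{thm:A} does not require all positions was discovered by
Wilberd van der Kallen \cite[Lemma~2.2]{vdK}, and his result was extended
by Alexei Stepanov \cite{Stepanov} and by Vavilov and Zhang, see
\cite[Theorem~3]{VZ-incl} and \cite[Theorems~C and~D]{VZ-cur}. These are
the closest precedents of our Lemma~\ref{lem:gen} and
Theorem~\ref{thm:1}. They use positions inside a unipotent radical, and
$n-1$ such positions are enough, so we claim no gain in the number of
generators. However, in \cite{VZ-incl,VZ-cur} these sets are obtained
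from Theorem~\ref{thm:A} by further commutator expansions, whereas the
cyclic set can be checked directly. Lemma~\ref{lem:block} below is
standard, compare \cite[Lemma~10]{VZ-incl}. The centrality of
$y_{ij}(a,b)$ is \cite[Lemma~3]{VZ}, and we derive it from
Lemma~\ref{lem:block} as in \cite[\S~2]{VZ-Chev}.

Theorems \ref{thm:A}, \ref{thm:B} and~\ref{thm:1} are proved in \S~2,
which uses none of the results cited above. In \S~3 we recover two other
results of Vavilov and Zhang as corollaries.

\section{The proof of Theorem 1}

For pairwise distinct indices $i,h,j$ and any $c,d\in R$ one has
\begin{equation}\label{eq:st}
[t_{ih}(c),t_{hj}(d)]=t_{ij}(cd).
\end{equation}
We record three familiar consequences of this relation.
\begin{itemize}
\item[(a)] The transvections $t_{k+1,k}(c)$, $1\le k\le n$, $c\in R$,
generate $E(n,R)$. Indeed,
$t_{k+m+1,k}(c)=[t_{k+m+1,k+m}(c),t_{k+m,k}(1)]$ for $1\le m\le n-2$.
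\item[(b)] The transvections $t_{kl}(c)$ with $\{k,l\}\neq\{1,2\}$
generate $E(n,R)$. Indeed, the missing ones are given by \eqref{eq:st}
with $h=3$.
\item[(c)] A normal subgroup of $E(n,R)$ that contains $t_{21}(b)$
contains $t_{ij}(b)$ for all $i\neq j$. Indeed, \eqref{eq:st} with $c=1$
or $d=1$ allows us to replace either index by a third one, and such
moves connect all positions.
\end{itemize}

For $i\neq j$, let $G_{ij}(A)$ be the group of those $g\in\GL(n,R)$ for
which $g-e$ has entries in $A$ and vanishes outside the four positions
$(i,i)$, $(i,j)$, $(j,i)$, $(j,j)$. It contains $t_{ij}(a)$ and
$z_{ij}(a,c)$ for all $a\in A$, $c\in R$.

\begin{lemma}\label{lem:block}
Let $A,B$ be ideals of $R$, $g\in G_{ij}(A)$ and $b\in B$. If $k\neq l$
and $\{k,l\}\neq\{i,j\}$, then $[g,t_{kl}(b)]\in E(n,AB+BA)$.
\end{lemma}

\begin{proof}
Put $u=be_{kl}$, so that $u^2=0$ and $[g,t_{kl}(b)]=(e+gug^{-1})(e-u)$.
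At least one of the following cases occurs.
\par\smallskip
$\bullet$ If $l\notin\{i,j\}$, then $ug^{-1}=u$, and the commutator is
$e+(g-e)u$. This matrix has the form $t_{il}(p)t_{jl}(q)$ with
$p,q\in AB$.
\par\smallskip
$\bullet$ If $k\notin\{i,j\}$, then $gu=u$, and the commutator is
$e+u(g^{-1}-e)$. This matrix has the form $t_{ki}(p)t_{kj}(q)$ with
$p,q\in BA$.
\end{proof}

Now consider the following subset of $E(n,R,A)$:
$$ X(A)=\big\{\,t_{ij}(a),\ z_{i,i+1}(a,c)\ \bigm|\
   1\le i\neq j\le n,\ a\in A,\ c\in R\,\big\}. $$
It is chosen so as to have the next property, which will be used twice.

\begin{lemma}\label{lem:alt}
Let $A,B$ be ideals of $R$, $g\in X(A)$, $b\in B$ and $1\le k\le n$. Then
$[g,t_{k+1,k}(b)]\in E(n,AB+BA)$, or else $g=z_{k,k+1}(a,c)$ for some
$a\in A$, $c\in R$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:block} applies unless the two indices of $g$ are $k$ and
$k+1$. Since $n\ge 3$, the position $(k+1,k)$ is not of the form
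$(i,i+1)$. Thus the only elements left are $t_{k+1,k}(a)$, which commutes
with $t_{k+1,k}(b)$, and the elements $z_{k,k+1}(a,c)$, including
$t_{k,k+1}(a)=z_{k,k+1}(a,0)$.
\end{proof}

The first application proves Theorem~\ref{thm:A}.

\begin{lemma}\label{lem:gen}
For any ideal $A$ of $R$, the set $X(A)$ generates the group $E(n,R,A)$.
\end{lemma}

\begin{proof}
Let $K=\langle X(A)\rangle$. As $E(n,A)\le K\le E(n,R,A)$, we only have
to show that $K$ is normal in $E(n,R)$. The transvections
$x=t_{k+1,k}(d)$, $1\le k\le n$, $d\in R$, generate $E(n,R)$ by (a), and
form a set closed under inversion. So it is enough to check that
${}^xg\in K$ for every such $x$ and every $g\in X(A)$. Apply
Lemma~\ref{lem:alt} with $B=R$. Either $[g,x]\in E(n,A)$, and then
${}^xg=[g,x]^{-1}g\in K$, or $g=z_{k,k+1}(a,c)$, and then
${}^xg=z_{k,k+1}(a,c+d)\in K$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:B}]
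Put $I=AB+BA$ and
\begin{gather*}
M=[E(n,R,A),E(n,R,B)],\qquad N=E(n,R,I),\\
H=\big\langle N,\ y_{rs}(a,b)\bigm| a\in A,\ b\in B\big\rangle.
\end{gather*}
Every element of $I$ is a sum of products $ab$ and $ba$, and
$z_{ij}(p+q,c)=z_{ij}(p,c)z_{ij}(q,c)$. Hence, by Lemma~\ref{lem:gen},
the group $N$ is generated by the elements in the first two items of
Theorem~\ref{thm:1}, and also by those in the first item of
Theorem~\ref{thm:B}. All $y_{ij}(a,b)$ lie in $M$. Thus both theorems
follow from the equality $H=M$, and in proving it we may renumber the
indices so that $(r,s)=(1,2)$.

The group $M$ is normal in $E(n,R)$, and it contains all $t_{ij}(ab)$ and
$t_{ij}(ba)$ by \eqref{eq:st}. Therefore $N\le M$ and $H\le M$. The
opposite inclusion takes two steps.
\par\smallskip
$\bullet$ \emph{The group $H$ is normal in $E(n,R)$.} The matrices
$t_{12}(a)$ and $t_{21}(b)$ commute modulo the ideal $I$, so that
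$y_{12}(a,b)\in G_{12}(I)$. By Lemma~\ref{lem:block} for the ideals $I$
and $R$, this element commutes modulo $N$ with all the generators of
$E(n,R)$ listed in (b). Hence $H/N$ is central in $E(n,R)/N$.
\par\smallskip
$\bullet$ \emph{The groups $E(n,R,A)$ and $E(n,R,B)$ commute modulo $H$.}
Let $b\in B$. Since $t_{21}(b)$ commutes with $t_{21}(c)$ and $H$ is
normal, one has
$$ [z_{12}(a,c),t_{21}(b)]={}^{t_{21}(c)}y_{12}(a,b)\in H $$
for all $a\in A$, $c\in R$. For any other $g\in X(A)$,
Lemma~\ref{lem:alt} with $k=1$ gives $[g,t_{21}(b)]\in E(n,I)\le H$. By
Lemma~\ref{lem:gen}, the image of $t_{21}(b)$ in $E(n,R)/H$ therefore
lies in the centraliser of the image of $E(n,R,A)$. Being the centraliser
of a normal subgroup, this centraliser is normal, and by (c) it contains
the whole image of $E(n,R,B)$.
\par\smallskip
Thus $M\le H$, and the proof is complete.
\end{proof}

\section{Corollaries and final remarks}

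The best known consequence of Theorem~\ref{thm:B} is
\cite[Theorem~2]{VZ}. For completeness we include the usual deduction.

\begin{corollary}
Let $A,B$ be ideals of an associative ring $R$ with $1$, and let
$n\ge 3$. Then $[E(n,R,A),E(n,R,B)]=[E(n,A),E(n,B)]$.
\end{corollary}

\begin{proof}
It suffices to find the generators from Theorem~\ref{thm:B} in the right
hand side. For $y_{ij}(a,b)$ this is clear. For $h\neq i,j$, relation
\eqref{eq:st} gives
\begin{equation}\label{eq:z}
z_{ij}(ab,c)={}^{t_{ji}(c)}[t_{ih}(a),t_{hj}(b)]
=[t_{jh}(ca)t_{ih}(a),\,t_{hj}(b)t_{hi}(-bc)],
\end{equation}
and the same identity holds with $a$ and $b$ interchanged.
\end{proof}

In \S~2 we never had to compare the commutators $y_{ij}(a,b)$ in
different positions. The congruence that does this, \cite[Lemma~5]{VZ}
and, in the form below, \cite[Lemma~11]{VZ-mult}, can now be read off
from the theorem.

\begin{corollary}
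Under the same assumptions, for all $i\neq j$, $k\neq l$, $a\in A$,
$b\in B$ and $c\in R$ one has
$$ y_{ij}(ac,b)\equiv y_{kl}(a,cb)\pmod{E(n,R,AB+BA)}. $$
\end{corollary}

\begin{proof}
We have seen that $M/N$ is central in $E(n,R)/N$. Hence the commutator
map $E(n,R,A)\times E(n,R,B)\to M/N$ is multiplicative in each argument.
By Lemma~\ref{lem:block}, it is trivial on a pair of transvections whose
sets of indices differ. The left hand side of \eqref{eq:z} lies in $N$,
so that for pairwise distinct $i,j,h$ this identity becomes
$$ y_{jh}(ca,b)\equiv y_{ih}(a,bc)\pmod N. $$
Interchanging the roles of $A$ and $B$ and passing to inverses, we get
$$ y_{hj}(a,cb)\equiv y_{hi}(ac,b)\pmod N. $$
For $c=1$ the two congruences show that the class of $y_{ij}(a,b)$ does
not depend on the position. The second one then gives the claim.
\end{proof}

Finally, for a suitable choice of simple roots, the positions $(k+1,k)$
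correspond to the nodes of the extended Dynkin diagram of type
$\mathrm{A}_{n-1}$. This suggests a question that we do not pursue here.

\begin{problem}
Can the root subgroups attached to the extended Dynkin diagram be used in
the same way to shorten the calculations of \cite{VZ-II,VZ-Chev} for
Chevalley groups of types $\mathrm{C}_2$ and $\mathrm{G}_2$?
\end{problem}

\end{document}
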